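\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Zeros of orthogonal polynomials for general weights:\\[2pt]
a universal error bound and a characterization\\[4pt] of the limit laws}

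\bigskip
{\sc Abstract}
\end{center}

\noindent
For every bounded weight on the real line with finite moments and at most $m$ intervals of monotonicity, the zeros of the $n$th orthogonal polynomial are shown to follow the weighted equilibrium measure of mass $n$, with an error of at most $C(m+\log n)/|\im z|$ in the Stieltjes transform. The constant is absolute and no smoothness is assumed. For even unimodal weights the two distribution functions differ by at most $C\log^2n$. These orders are best possible. The bound is used to determine all limit laws of affinely rescaled zeros for measures with monotone tails, together with their domains of attraction. In particular, Erd\H os' sufficient condition for the arcsine law is necessary for even and for one-sided weights with monotone tails.

\section{Introduction}

Let $p_n$ be the $n$th orthogonal polynomial for a weight $w=e^{-2Q}$ on the real line, where $w$ may depend on $n$. Dette \cite{De} found the limit distribution of the zeros for the generalized Hermite and sieved ultraspherical weights when their parameters grow like the degree. He used the reversed continued fractions of Dette and Studden \cite{DS}. Limit theorems for general convergent recurrence coefficients are due to Nevai and Dehesa \cite{ND} and Kuijlaars and Van Assche \cite{KV}. If the weight is given rather than the recurrence, the limit is an equilibrium measure in the external field $Q$ (Rakhmanov \cite{Ra}, Mhaskar and Saff \cite{MS}, Gonchar and Rakhmanov \cite{GR}). This paper treats two questions which these limit theorems leave open. How accurately does the equilibrium measure describe the zeros for a given weight and a given degree? And which limit laws can occur, and for exactly which weights?

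Precise answers to the first question are known when the field is analytic (Deift et al.\ \cite{DKMVZ}), or when the equilibrium measure lives on one interval and has a well behaved density (see Levin and Lubinsky \cite{LL} and Denisov and Yattselev \cite{DY}). Without an external field there are the discrepancy theorems of Erd\H os and Tur\'an \cite{ET}, Blatt \cite{Bl}, Blatt and Mhaskar \cite{BM} and Totik \cite{To}. In Section 2 we show that no information about the equilibrium measure is needed. If $w$ is bounded and has at most $m$ intervals of monotonicity, and $\mu_n$ is its equilibrium measure of mass $n$, then
\begin{equation}\label{main}
\left|\frac{p_n'(z)}{p_n(z)}-\int\frac{d\mu_n(x)}{z-x}\right|
\le C\,\frac{m+\log n}{|\im z|}\qquad(z\in\C\setminus\R,\ n\in\N)
\end{equation}
with an absolute constant $C$. The weight may have jumps, and the support of $\mu_n$ may have infinitely many components. The theorem also covers the weights $e^{-2n\varphi}$ on $[-1,1]$ for every H\"older continuous $\varphi$. It yields a local law for unitary random matrix ensembles at all points and on all scales. The local laws in \cite{BEY,BMP,Pe} hold for general $\beta$-ensembles, but require smooth potentials with regular equilibrium measures.

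Section 3 passes to the number of zeros in an interval and shows that the bounds are sharp. For even unimodal weights the largest possible discrepancy has exactly the order $\log^2n$.

In Section 4 we answer the second question for all measures with monotone tails. It goes back to Erd\H os \cite{Er} and Erd\H os and Freud \cite{EF}, who studied which weights on the line lead to the arcsine law. The result has the form of the classical theorem on stable laws. The only limits are the arcsine law and the laws of Nevai--Dehesa \cite{ND} and Ullman \cite{Ul}, and their domains of attraction are described by regular variation and a balance between the two tails. The sufficiency of such conditions is in essence known from \cite{Er,GR,MS,Ra}. The new part is their necessity and the absence of other limits. We also prove that a limit law forces the recurrence coefficients to behave regularly for almost all degrees.

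\section{Zeros and the equilibrium measure}

Let $\sigma$ be a positive measure on $\R$ with infinite support and finite moments. Its orthonormal polynomials satisfy
\[
xp_{n-1}=a_np_n+b_np_{n-1}+a_{n-1}p_{n-2},\qquad a_n>0 .
\]
We write $\nu_n=\nu_n(\sigma)$ for the measure with a unit mass at each zero of $p_n$. For finite measures on $\R$ put
\[
G_\mu(z)=\int\frac{d\mu(x)}{z-x},\qquad
D(\mu,\nu)=\sup_{z\notin\R}|\im z|\,|G_\mu(z)-G_\nu(z)| .
\]
The distance $D$ is invariant under affine changes of variable. In Sections 2 and 3 the letters $C$ and $c$ denote positive absolute constants.

We use the following facts from Saff and Totik \cite{ST}; ``q.e.'' means outside a set of capacity zero. By a \emph{potential of mass $t$} we mean a function $\int\log|z-y|\,d\mu(y)+\text{const}$, where $\mu\ge0$ has compact support and mass $t$. The principle of domination \cite[Theorem II.3.2]{ST} concerns two potentials $U,V$ such that the mass of $U$ does not exceed that of $V$ and the measure of $V$ has finite energy. It states that if $U\le V$ q.e.\ on the support of this measure, then $U\le V$ everywhere.

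A compact set $S$ of positive capacity has an equilibrium probability measure $\omega_S$. Its Green function $g_S(z)=\int\log|z-y|\,d\omega_S(y)-\log\capa S$ is nonnegative and vanishes q.e.\ on $S$. Let $\Gamma$ be an interval, or an arc of the unit circle $\T$ of length $|\Gamma|\le2$. If a potential $U$ of mass $t$ satisfies $U\le H$ q.e.\ on $\Gamma$, then domination and the explicit form of $g_\Gamma$ give
\begin{equation}\label{BW}
U(z)\le H+t\,g_\Gamma(z)\le H+Ct\sqrt{\dist(z,\Gamma)/|\Gamma|}\qquad(z\in\C).
\end{equation}
For a polynomial $P$ of degree at most $N\ge1$, this and Cauchy's estimate imply $\max_\Gamma|P'|\le CN^2|\Gamma|^{-1}\max_\Gamma|P|$. Hence
\begin{equation}\label{Nik}
\max_\Gamma|P|^2\le \frac{CN^2}{|\Gamma|}\int_\Gamma|P(z)|^2\,|dz| .
\end{equation}

A \emph{weight} is an upper semicontinuous function $w=e^{-2Q}:\R\to[0,\infty)$, not zero almost everywhere, with $x^kw(x)\to0$ as $|x|\to\infty$ for every $k$. We write $\nu_n(w)$ for $\nu_n(w\,dx)$. For $t>0$ the equilibrium measure $\mu_t=\mu_t(w)$ is the unique measure of mass $t$, finite energy and compact support $S_t\subset\R$ that has a potential $V_t$ with
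\begin{equation}\label{EL}
V_t\le Q\ \text{ q.e.\ on }\R,\qquad V_t\ge Q\ \text{ on }S_t
\end{equation}
(see \cite[Theorems I.1.3 and I.3.3]{ST}).

Let $E\subset\R$ consist of $m\ge1$ points and let $\Lambda\ge1$. A weight belongs to the class $\W(E,\Lambda)$ if
\begin{equation}\label{class}
\left\{\begin{array}{l}
\text{every $x\notin E$ lies in a closed interval of length $\dist(x,E)/\Lambda$}\\
\text{on which $w\ge w(x)/\Lambda$.}
\end{array}\right.
\end{equation}
The point $x$ may be an endpoint of the interval. Thus every weight which is monotone on each component of $\R\setminus E$ belongs to $\W(E,1)$.

To prove \eqref{main} we send $z$ to infinity by a M\"obius transformation. The claim then concerns the sum of the zeros of a polynomial orthogonal on $\T$. The difficulty is that the support of the equilibrium measure may have arbitrarily small capacity, so that each additional zero can change the norm of a polynomial by an arbitrarily large factor. The following lemma shows that this loss cancels.

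\begin{lemma}\label{key}
Let $\mu$ be a measure of mass $n\in\N$ and finite energy with support $S\subset\T$, and put $V(z)=\int\log|z-\tau|\,d\mu(\tau)$. Let $P$ be a monic polynomial of degree $n+p$, $p\ge0$, whose zeros $z_j$ lie in the closed unit disc. If $\log|P|\le V+K$ on $S$ for some $K\ge0$, then
\[
\Bigl|\sum_j z_j-\int\tau\,d\mu(\tau)\Bigr|\le 5K+6p .
\]
\end{lemma}

\begin{proof}
Put $h=-\log\capa S\ge0$, $\mu'=\mu+p\,\omega_S$ and $\nu=\sum\delta_{z_j}$. On $S$ we have $\log|P|\le V+pg_S+K$. By domination this holds everywhere, that is,
\begin{equation}\label{dom}
\int\log|z-\tau|\,d\nu(\tau)\le\int\log|z-\tau|\,d\mu'(\tau)+K+ph\qquad(z\in\C).
\end{equation}
Fix a real $\theta$. Put $f(z)=\re(e^{i\theta}z)$, $a=5/(1+h)$ and
\[
\psi(z)=\begin{cases}\max\{f(z),\,a\,g_S(z)-1\}&\text{if }|z|<4,\\ a\,g_S(z)-1&\text{if }|z|\ge4.\end{cases}
\]
On $|z|=4$ we have $g_S\ge h+\log3>h+1$, so $ag_S-1>4\ge f$ there. Hence $\psi$ is subharmonic in $\C$. In view of its form for $|z|\ge4$, it is a potential of some measure $\eta$ of mass $a$.

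Now $\psi\ge f$ in the closed unit disc. Also $\psi=\max\{f,-1\}=f$ q.e.\ on $S$, hence $\mu'$-almost everywhere. Since $\nu$ and $\mu'$ have the same mass, Fubini's theorem and integration of \eqref{dom} against $\eta$ give
\[
\int f\,d(\nu-\mu')\le\int\psi\,d(\nu-\mu')\le a(K+ph)\le5(K+p).
\]
As $\theta$ is arbitrary and $|\int\tau\,d\omega_S(\tau)|\le1$, the lemma follows.
\end{proof}

\begin{lemma}\label{circle}
Let $W\ge0$ be a bounded Borel function on $\T$. Let $Z\subset\T$ consist of $r\ge1$ points, put $d(\zeta)=\dist(\zeta,Z)$, and let $A\ge1$. Assume that every $\zeta\in\T\setminus Z$ lies on an arc $\Gamma_\zeta$ of length $d(\zeta)/A$ on which $W\ge W(\zeta)/A$. Let $\mu$, $S$ and $V$ be as in Lemma \ref{key}, with $We^{2V}\le1$ q.e.\ on $\T$ and $We^{2V}\ge1$ on $S$. If $s_k$ denotes the sum of the zeros of the $k$th monic orthogonal polynomial $\Phi_k$ for $W|d\zeta|$, then
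\[
\Bigl|s_{n+r}-\int\tau\,d\mu(\tau)\Bigr|\le C\bigl(r+\log(nA)\bigr).
\]
\end{lemma}

\begin{proof}
We discretize $\mu$ at its quantiles, a standard device in weighted approximation. The function $M(\theta)=\mu\{e^{i\phi}:0\le\phi\le\theta\}$ is continuous on $[0,2\pi]$. Choose $\theta_j$ with $M(\theta_j)=j-\frac12$ and put $T(z)=\prod_{j=1}^n(z-e^{i\theta_j})$. The counting function of the $\theta_j$ differs from $M$ by at most $\frac12$. For $|z|=1+\delta$ the function $\theta\mapsto\log|z-e^{i\theta}|$ has total variation $2\log(1+2/\delta)$. Integration by parts therefore gives
\[
|T(z)|\le(1+2/\delta)\,e^{V(z)}\qquad(|z|=1+\delta).
\]
Let $\zeta\in\T\setminus Z$ with $W(\zeta)>0$, and take $\delta=|\Gamma_\zeta|/n^2$ and $z=(1+\delta)\zeta$. We have $e^{2V}\le A/W(\zeta)$ q.e.\ on $\Gamma_\zeta$, so \eqref{BW} yields $e^{2V(z)}\le CA/W(\zeta)$. Since $|T(\zeta)|\le|T(z)|$, we obtain
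\[
|T(\zeta)|\sqrt{W(\zeta)}\le Cn^2A^{3/2}/d(\zeta).
\]
The polynomial $\Pi(z)=\prod_{b\in Z}(z-b)$ satisfies $|\Pi|\le2^{r-1}d$ on $\T$. Put $N=n+r$. Among the monic polynomials of degree $N$, the polynomial $\Phi_N$ has the least norm in $L^2(W|d\zeta|)$. Thus
\[
\|\Phi_N\|\le\|T\Pi\|\le C\,2^rn^2A^{3/2}.
\]
On the other hand, \eqref{Nik} on $\Gamma_\zeta$ gives $|\Phi_N(\zeta)|^2W(\zeta)\le CN^2A^2\|\Phi_N\|^2/d(\zeta)$. As $|\Pi|^2\le4^rd$, it follows that
\[
|\Phi_N\Pi|^2\,W\le e^{2K}\ \text{ on }\T,\qquad K=C\bigl(r+\log(nA)\bigr).
\]
Hence $\log|\Phi_N\Pi|\le V+K$ on $S$. The zeros of $\Phi_N$ lie in the unit disc \cite[Chapter XI]{Sz}, so Lemma \ref{key} applies to $P=\Phi_N\Pi$ with $p=2r$. The zeros of $\Pi$ contribute at most $r$ to the sum.
\end{proof}

\begin{theorem}\label{local}
There is an absolute constant $C$ such that, for every set $E$ of $m$ points, every weight $w\in\W(E,\Lambda)$ and every $n\in\N$,
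\[
D\bigl(\nu_n(w),\mu_n(w)\bigr)\le C\bigl(m+\log(n\Lambda)\bigr).
\]
\end{theorem}

\begin{proof}
Condition \eqref{class} is affinely invariant, so it suffices to estimate $G_{\nu_n}(i)-G_{\mu_n}(i)$. Put $\zeta=(x+i)/(x-i)=1+2i/(x-i)$ and $\langle x\rangle=|x-i|$. Then
\[
|\zeta(x)-\zeta(y)|=\frac{2|x-y|}{\langle x\rangle\langle y\rangle},\qquad
|\zeta(x)-1|=\frac2{\langle x\rangle},\qquad |d\zeta|=\frac{2\,dx}{\langle x\rangle^2}.
\]
Let $\mu$ be the image of $\mu_n$ and let $\zeta_1,\dots,\zeta_n$ be the images of the zeros of $p_n$. We have to bound
\begin{equation}\label{goal}
2\,|G_{\nu_n}(i)-G_{\mu_n}(i)|=\Bigl|\sum_j\zeta_j-\int\tau\,d\mu(\tau)\Bigr| .
\end{equation}
Put $W(\zeta)=\gamma\,w(x)\langle x\rangle^{2n}$, $W(1)=0$ and $Z=\zeta(E)\cup\{1\}$. The function $V$ of Lemma \ref{key} satisfies $V(\zeta)=V_n(x)-n\log\langle x\rangle+\text{const}$. For a suitable constant $\gamma>0$, \eqref{EL} therefore gives the two inequalities for $We^{2V}$ in Lemma \ref{circle}.

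We check the remaining hypothesis with $A=9n\Lambda$. Let $x\notin E$ and put $\ell=\min\{\dist(x,E),\langle x\rangle\}$. Then $d(\zeta)\le4\ell/\langle x\rangle^2$. To see this, use the point $1\in Z$ if $\ell\ge\langle x\rangle/2$, and the point of $E$ nearest to $x$ otherwise. The interval in \eqref{class} has a subinterval of length $\ell/(2n\Lambda)$ containing $x$. For $y$ in this subinterval,
\[
\bigl(1-\tfrac1{2n}\bigr)\langle x\rangle\le\langle y\rangle\le\tfrac32\langle x\rangle .
\]
Its image is thus an arc of length at least $d(\zeta)/(9n\Lambda)$ on which $W\ge W(\zeta)/(4\Lambda)$. So Lemma \ref{circle} applies with $r=m+1$.

It remains to compare $s_{n+r}$ with $\sum\zeta_j$. Write $\Phi_k^*(\zeta)=\zeta^k\overline{\Phi_k(1/\bar\zeta)}$. Szeg\H o's recursion $\Phi_{k+1}=\zeta\Phi_k+\Phi_{k+1}(0)\Phi_k^*$ and the bounds $|\Phi_k(0)|\le1$ show that $|s_{k+1}-s_k|\le1$. The polynomial $B(\zeta)=\prod(\zeta-\zeta_j)$ is a constant multiple of $p_n(x)/(x-i)^n$. For $1\le k\le n-1$ it follows that
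\[
\int_\T B\,\bar\zeta^k\,W|d\zeta|=\text{const}\cdot\int p_n(x)(x-i)^{k-1}(x+i)^{n-1-k}w(x)\,dx=0 .
\]
The polynomials of degree at most $n$ which are orthogonal to $\zeta,\dots,\zeta^{n-1}$ form a two-dimensional space, spanned by $\zeta\Phi_{n-1}$ and $\Phi_{n-1}^*$. Hence $B=\zeta\Phi_{n-1}+B(0)\Phi_{n-1}^*$, where $|B(0)|=1$. This gives $|\sum\zeta_j-s_{n-1}|\le1$ and thus $|\sum\zeta_j-s_{n+r}|\le r+2$. The theorem now follows from \eqref{goal} and Lemma \ref{circle}.
\end{proof}

\begin{remark}\label{examples}
The bound is uniform in all parameters of the weight. In the following cases $\Lambda=1$.
\begin{itemize}
\item For $|x|^\gamma e^{-x^2}$ with $\gamma\ge0$ one has $m\le3$.
\item For the sieved weights $(1-x^2)^{\alpha\pm1/2}|U_{k-1}(x)|^{2\alpha}|T_k(x)|^\gamma$ of \cite{De}, with nonnegative exponents, one has $m\le4k+1$.
\item If $Q$ is a polynomial, then $m<\deg Q$, whatever its coefficients and however degenerate $\mu_n$ may be.
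\end{itemize}
Now let $w=e^{-2n\varphi}$ on $[-1,1]$ and $w=0$ elsewhere, where $|\varphi(x)-\varphi(y)|\le H|x-y|^\alpha$ with $H\ge1$ and $0<\alpha\le1$. Then \eqref{class} holds with $E=\{2\}$ and $\Lambda=8(nH)^{1/\alpha}$, so the error is again $O(\log n)$.
\end{remark}

The same estimate holds for the eigenvalues of the unitary ensemble with weight $w$.

\begin{corollary}
Let $w\in\W(E,\Lambda)$, and let $(\lambda_1,\dots,\lambda_n)$ have a density proportional to $\prod_{j<k}(\lambda_j-\lambda_k)^2\prod_jw(\lambda_j)$. For every $z\notin\R$ and $s>0$, with probability at least $1-Ce^{-cs}$,
\[
\Bigl|\sum_{j=1}^n\frac1{z-\lambda_j}-G_{\mu_n}(z)\Bigr|\le\frac{C(m+\log(n\Lambda))+s}{|\im z|}.
\]
\end{corollary}

\begin{proof}
Let $\mathsf P$ be the orthogonal projection of $L^2(w\,dx)$ onto the polynomials of degree less than $n$. For a real function $u$ with $|u|\le1$, the sum $X=\sum u(\lambda_j)$ has mean $\operatorname{tr}\mathsf Pu\mathsf P$ and variance $\|(1-\mathsf P)u\mathsf P\|_{\rm HS}^2$. By the inequality of Breuer and Duits \cite{BD}, it deviates from its mean by more than $s$ with probability at most $2\exp(-c\min\{s,s^2/\operatorname{Var}X\})$.

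Let $f(x)=\im z/(z-x)$, so that $|f|\le1$. The polynomials vanishing at $z$ have codimension one in the range of $\mathsf P$. On this subspace, multiplication by $f$ agrees with $\im z\,(z-\mathsf Px\mathsf P)^{-1}$. The eigenvalues of $\mathsf Px\mathsf P$ are the zeros of $p_n$, so $|\operatorname{tr}\mathsf Pf\mathsf P-\im z\,G_{\nu_n}(z)|\le2$. Moreover $(1-\mathsf P)f\mathsf P$ has rank at most one, and the same holds for $\bar f$. Hence the variances for $u=\re f$ and $u=\im f$ are at most $1$, and Theorem \ref{local} completes the proof.
\end{proof}

\section{The counting function and the exact order of the error}

We pass from Stieltjes transforms to intervals by the Helffer--Sj\"ostrand argument, which is familiar from random matrix theory (see e.g.\ \cite{BEY}).

\begin{lemma}\label{smooth}
Let $\mu,\nu$ be finite positive measures on $\R$, let $I=[a,b]$ and $0<\delta\le|I|/2$. Then
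\[
|\nu(I)-\mu(I)|\le C\,D(\mu,\nu)\log\frac{|I|}\delta+\mu([a-\delta,a+\delta])+\mu([b-\delta,b+\delta]).
\]
\end{lemma}

\begin{proof}
Call a smooth function $\phi$ a bump if it is supported in an interval of some length $\ell$ and $|\phi''|\le C\ell^{-2}$. Fix a smooth $\chi$ with support in $[-1,1]$ and $\chi=1$ on $[-\frac12,\frac12]$, and put $\tilde\phi(x+iy)=(\phi(x)+iy\phi'(x))\chi(y/\ell)$. Then $|\bar\partial\tilde\phi|\le C|y|/\ell^2$, and the Cauchy--Pompeiu formula gives
\[
\Bigl|\int\phi\,d(\nu-\mu)\Bigr|\le\frac1\pi\iint|\bar\partial\tilde\phi|\,|G_\nu-G_\mu|\,dx\,dy\le C\,D(\mu,\nu).
\]
Choose smooth functions $0\le f_-\le{\bf 1}_I\le f_+\le1$ which agree at distance at least $\delta$ from $\{a,b\}$ and satisfy $|f_\pm''|\le C\delta^{-2}$. A dyadic partition of unity according to the distance from $\{a,b\}$ splits each of them into at most $C\log(|I|/\delta)$ bumps. The lemma follows.
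\end{proof}

\begin{theorem}\label{disc}
Let $w\in\W(E,\Lambda)$, where $E$ has $m$ points. Let $I=[a,b]$ with $a<b$ and $\ell=\dist(\{a,b\},E)>0$. Then
\[
|\nu_n(I)-\mu_n(I)|\le C\bigl(m+\log(n\Lambda)\bigr)\log\bigl(2n\Lambda(1+|I|/\ell)\bigr).
\]
In particular, if the weight $w$ is nonincreasing on $[0,\infty)$ and is either even or zero on $(-\infty,0)$, then
\begin{equation}\label{kolm}
\sup_{y\in\R}\bigl|\nu_n((-\infty,y])-\mu_n((-\infty,y])\bigr|\le C\log^2n\qquad(n\ge2).
\end{equation}
\end{theorem}

\begin{proof}
Put $\delta=\min\{\ell,|I|\}/(2\Lambda n^2)$. Suppose that $x\in S_n$ is within $\delta$ of $a$ or $b$. By \eqref{EL} and \eqref{class}, $V_n\le V_n(x)+\frac12\log\Lambda$ q.e.\ on an interval of length $\ell/(2\Lambda)$ containing $x$. By \eqref{BW} we get $V_n(z)\le V_n(x)+\frac12\log\Lambda+C$ for $|z-x|\le4\delta$. Jensen's formula now gives $\mu_n([x-2\delta,x+2\delta])\le C\log(2\Lambda)$. Lemma \ref{smooth} therefore yields
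\begin{equation}\label{Dcount}
|\nu_n(I)-\mu_n(I)|\le C\bigl(1+D(\nu_n,\mu_n)\bigr)\log\bigl(2n\Lambda(1+|I|/\ell)\bigr),
\end{equation}
and Theorem \ref{local} proves the first assertion. For \eqref{kolm} take $E=\{0\}$, $\Lambda=1$ and $I=[-y,y]$. Here $\nu_n$ and $\mu_n$ are either both symmetric or both carried by $[0,\infty)$, and their atoms have mass at most $1$.
\end{proof}

For the H\"older fields of Remark \ref{examples} the theorem also gives \eqref{kolm}, with a constant depending only on $H$ and $\alpha$.

The proof of sharpness requires a comparison of the zeros for two different measures. It rests on the reversed measure of \cite{DS,De}. This is the probability measure $\sigma^R$ on the zeros of $p_n$ whose Stieltjes transform is $p_{n-1}/(a_np_n)$.

\begin{lemma}\label{comp}
If $e^{-K}\int|P|^2d\sigma\le\int|P|^2d\tilde\sigma\le e^{K}\int|P|^2d\sigma$ for all polynomials $P$ of degree less than $n$, then $D(\nu_n(\sigma),\nu_n(\tilde\sigma))\le C(K+1)$.
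\end{lemma}

\begin{proof}
By the Christoffel--Darboux formula,
\[
\max_{\deg P<n}\frac{|P(z)|^2}{\int|P|^2d\sigma}=\sum_{k<n}|p_k(z)|^2=a_n^2\,|p_n(z)|^2\int\frac{d\sigma^R(x)}{|z-x|^2}\qquad(z\notin\R).
\]
On a disc $|z-z_0|\le\frac12|\im z_0|$ the last integral varies by a factor of at most $9$. The same holds for $\tilde\sigma$ and its polynomials $\tilde p_n$. Hence the harmonic function $\log|p_n/\tilde p_n|$ has oscillation at most $K+\log9$ on the disc. Its gradient at $z_0$, whose modulus is $|G_{\nu_n(\sigma)}(z_0)-G_{\nu_n(\tilde\sigma)}(z_0)|$, is thus at most $C(K+1)/|\im z_0|$.
\end{proof}

\begin{theorem}\label{sharp}
{\rm(a)} For every sufficiently large $n$ there is an even weight, nonincreasing on $[0,\infty)$, such that for $I=[1/\sqrt2,1]$
\[
|\nu_n(I)-\mu_n(I)|\ge c\log^2n\qquad\text{and}\qquad D(\nu_n,\mu_n)\ge c\log n .
\]
{\rm(b)} For every $n$ there is a step function $w$ with $m=4n$ jumps such that $D(\nu_n,\mu_n)\ge cm$.
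\end{theorem}

\begin{proof}
(a) By \eqref{Dcount} the first inequality implies the second. We shall use a sawtooth weight, for which the equilibrium measure is governed by the peaks and the orthogonal polynomials by the local averages. Let $0<\theta\le1/20$ be a constant to be chosen below, and let $n$ be large in terms of $\theta$. Put
\[
N=\lfloor n^\theta\rfloor,\qquad k=n-N,\qquad M=\lfloor\sqrt N\rfloor,\qquad K=\tfrac18\log n .
\]
We write $g$ and $\omega$ for $g_{[-1,1]}$ and $\omega_{[-1,1]}$. All weights in part (a) vanish outside $[-1,1]$.

\emph{A smooth weight.} The partial sums of the Fourier series of a square wave are uniformly bounded. So there is an absolute $c_0>0$ such that
\[
F(\zeta)=\frac12+c_0\sum_{j=0}^{M-1}\frac{(-1)^j\zeta^{4j+2}}{2j+1}
\]
satisfies $0\le\re F\le1$ on $\T$. Define the even weight $u_1$ by $u_1(\cos\phi)=\exp(-2K\re F(e^{i\phi}))$. Then $n^{-1/4}\le u_1\le1$ on $[-1,1]$.

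With $z=(\zeta+\zeta^{-1})/2$ and $|\zeta|\le1$, the function $Ng(z)+K\re F(\zeta)$ is harmonic off $[-1,1]$ and equals $-\frac12\log u_1$ on $[-1,1]$. In the variable $\phi\in[0,\pi]$ its Riesz measure is
\[
\frac1\pi\Bigl(N-K\frac{d}{d\phi}\im F(e^{i\phi})\Bigr)d\phi .
\]
Since $K|F'|\le2c_0KM\le N$, this measure lies between $0$ and $2N\omega$. It is therefore $\mu_N(u_1)$, and
\begin{equation}\label{shift}
N\omega(I)-\mu_N(u_1)(I)=\frac K\pi\im F(e^{i\pi/4})=\frac{c_0K}{\pi}\sum_{j<M}\frac1{2j+1}\ge c\log n\log N .
\end{equation}
By Markov's inequality $\log u_1$ has Lipschitz constant at most $CKN$ on $[-1,1]$. Hence $u_1\in\W(\{2\},N^2)$, and Theorem \ref{local} gives $D(\nu_N(u_1),\mu_N(u_1))\le C\log N$.

\emph{A sawtooth weight.} Divide $[0,1]$ into cells of length $\delta=1/\lceil\sqrt n\,\rceil$. Put $u=1$ on $[0,\delta]$. On each further cell $(y-\delta,y]$ put $u(x)=e^{-s(y-x)}$, where $s\in[0,k]$ is chosen so that $u$ and $u_1$ have the same integral over the cell. This is possible because $1/(k\delta)<n^{-1/4}$. Extend $u$ to an even weight. For $\deg P<N$, Markov's inequality and \eqref{Nik} give
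\[
\Bigl|\int|P|^2(u-u_1)\,dx\Bigr|\le C\delta N^2\max_{[-1,1]}|P|^2\le C\delta N^4n^{1/4}\int|P|^2u_1\,dx\le\frac12\int|P|^2u_1\,dx .
\]
By Lemma \ref{comp} it follows that
\begin{equation}\label{d1}
D(\nu_N(u),\mu_N(u_1))\le C\log N .
\end{equation}
Let $V$ be the potential \eqref{EL} of $\mu_N(u)$, and let $H=V(x)$ be its maximum on $[-1,1]$. Since $u\le1$, domination gives $Ng\le V\le Ng+H$. Within distance $\delta$ of $x$ there is an interval $\Gamma$ of length $1/k$ on which $u\ge e^{-1}$, and so $V\le\frac12$ on $\Gamma$. We have $g_\Gamma(x)\le\frac12\log n+C$. On the circle $|z-x|=N^{-2}$ we have $g_\Gamma\ge\frac9{10}\log n-C$ and $V\le H+C$. The maximum principle between $\Gamma$ and this circle gives $H\le\frac12+\frac23(H+C)$. Thus $H\le C$. As $V-Ng$ is harmonic off $\R$, we obtain
\begin{equation}\label{d2}
D(\mu_N(u),N\omega)\le C .
\end{equation}
The measure $N\omega$ gives mass at most $C$ to intervals of length $2N^{-2}$. We apply Lemma \ref{smooth} with $N^{-2}$ in place of $\delta$ to \eqref{d1} and \eqref{d2}. Together with \eqref{shift} this gives
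\[
|\nu_N(u)(I)-\mu_N(u)(I)|\ge c\log n\log N-C\log^2N .
\]
These constants do not depend on $\theta$. For a small absolute $\theta$ the right side is therefore at least a positive constant times $\log^2n$.

\emph{A unimodal weight.} For $0<\eps<\delta$ put $w_\eps=(2/\eps)^{2k}u\exp(-2kg_{[-\eps,\eps]})$. On $(\eps,1]$ the Green function has derivative $(x^2-\eps^2)^{-1/2}\ge1$, while $\log u$ has slope at most $k$ and jumps only downwards. So $w_\eps$ is nonincreasing on $[0,\infty)$. Since $V\ge0=-\frac12\log u$ on $[-\eps,\eps]$, the characterization \eqref{EL} shows that
\[
\mu_n(w_\eps)=\mu_N(u)+k\,\omega_{[-\eps,\eps]} .
\]
Let $P_\eps$ be the monic orthogonal polynomial of degree $n$ for $w_\eps$, and let $P_0$ be that of degree $N$ for $u$. As $\eps\to0$ we have $x^{2k}w_\eps\to u$ boundedly for $x\ne0$. Comparison with $x^kP_0$ gives $\limsup\int P_\eps^2w_\eps\le\int P_0^2u$. Hence the coefficients of $P_\eps$ stay bounded, and by Fatou's lemma every limit $P$ satisfies $\int P^2x^{-2k}u\le\int P_0^2u$. This forces $P=x^kP_0$. For small $\eps$ the numbers $\nu_n(w_\eps)(I)$ and $\nu_N(u)(I)$ thus differ by at most one, and $w_\eps$ has the required property.

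(b) Take $1<x_1<\dots<x_n<2$. Let $w=1$ on the intervals $[x_j,x_j+\eps]$, let $w=h>0$ on their mirror images, and let $w=0$ elsewhere. Recall that $\mu_n$ minimizes $-\iint\log|x-y|\,d\mu\,d\mu+2\int Q\,d\mu$. If the masses $t_1,\dots,t_{2n}$ of the intervals are prescribed, the minimum is $\sum t_j^2\log(1/\eps)+O(1)$ as $\eps\to0$. So $\mu_n\to\frac12\sum(\delta_{x_j}+\delta_{-x_j})$ for each $h$, and $\re G_{\mu_n}(i)\to0$. On the other hand, if first $\eps\to0$ and then $h\to0$, the monic orthogonal polynomial of degree $n$ tends to $\prod(x-x_j)$. Thus $|\re G_{\nu_n}(i)|\to\sum x_j/(1+x_j^2)\ge2n/5$.
\end{proof}

\section{Characterization of the limit distributions}

We say that $\sigma$ has \emph{monotone tails} if its support is unbounded and, for some $x_0>0$, it has a density $w$ on $|x|>x_0$ which is nonincreasing on $(x_0,\infty)$ and nondecreasing on $(-\infty,-x_0)$. One tail may vanish, and $\sigma$ is arbitrary on $[-x_0,x_0]$. We take $x_0$ so large that $w\le1$, put $w=1$ on $[-x_0,x_0]$, and pass to the upper semicontinuous version. Then $w=e^{-2Q}\in\W(\{0\},1)$ and $Q\ge0$. Define $L$ and $R$ by
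\[
\{x:Q(x)\le t\}=[-L(t),R(t)] .
\]
A probability measure $\nu$, other than a point mass, is called a \emph{limit law} of $\sigma$ if there are $c_n>0$ and $d_n\in\R$ such that the image of $\nu_n(\sigma)/n$ under $x\mapsto(x-d_n)/c_n$ converges weakly to $\nu$. In this section the constants $C,c$ may depend on $\sigma$ and on the normalization.

For $\rho\ge0$ and a nondegenerate compact interval $J\ni0$ put
\begin{equation}\label{NU}
\nu_{\rho,J}=\int_0^1\omega_{s^\rho J}\,ds,\qquad v=\int_0^1g_{s^\rho J}\,ds,\qquad q=\int_0^\infty g_{s^\rho J}\,ds .
\end{equation}
The $\nu_{\rho,J}$ are the Nevai--Ullman laws. They include the arcsine law ($\rho=0$), the semicircle law ($\rho=\frac12$, $J=[-1,1]$) and the Marchenko--Pastur law ($\rho=1$, $J=[0,4]$). The function $v$ is a continuous potential of $\nu_{\rho,J}$. It satisfies $v=q$ on $J$ and $v<q$ on $\R\setminus J$.

If $\rho>0$, then $q(0)=0$ and $q(\pm x)=q(\pm1)x^{1/\rho}$ for $x>0$. If $\rho=0$, then $q=0$ on $J$ and $q=\infty$ elsewhere. In both cases there are $l,r\ge0$ such that
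\begin{equation}\label{level}
\{x\in\R:q(x)\le s\}=s^\rho[-l,r]\qquad(s>0).
\end{equation}
To describe the possible pairs $(l,r)$, put
\[
\kappa=\kappa_\rho=\begin{cases}0&\text{if }0\le\rho\le2,\\ (\cos(\pi/\rho))^\rho&\text{if }\rho>2.\end{cases}
\]
Let $\rho=1/\alpha>0$ and $J=[b-1,b+1]$ with $|b|\le1$. Then
\[
q(\pm1)=\int_0^\infty\arcosh\max\{1,s^{-\rho}\mp b\}\,ds .
\]
Hence $l/r=(q(1)/q(-1))^\rho\in[0,\infty]$ is continuous and strictly decreasing in $b$. For $b=1$, integration by parts leads to beta integrals. One finds $q(1)=2^{-\alpha}B(\alpha,\frac12)$, while $q(-1)=2^{-\alpha}B(\alpha,\frac12-\alpha)$ for $\alpha<\frac12$ and $q(-1)=\infty$ otherwise. So $l/r=\kappa$ for $b=1$, and by symmetry $r/l=\kappa$ for $b=-1$. After scaling we obtain, for $\rho>0$:
\begin{equation}\label{bij}
\left\{\begin{array}{l}
\text{the intervals $J\ni0$ correspond bijectively to the pairs $(l,r)\ne(0,0)$}\\
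\text{of nonnegative numbers with $l\ge\kappa r$ and $r\ge\kappa l$;}\\
\max J>0\iff r>\kappa l,\qquad\min J<0\iff l>\kappa r.
\end{array}\right.
\end{equation}

\begin{theorem}\label{class-thm}
A measure $\sigma$ with monotone tails has a limit law if and only if there is a $\rho\ge0$ such that $L^*=\max\{L,\kappa_\rho R\}$ and $R^*=\max\{R,\kappa_\rho L\}$ satisfy the following conditions:
\begin{itemize}
\item[\rm(i)] $L^*+R^*$ is regularly varying at infinity with index $\rho$;
\item[\rm(ii)] if $\rho>0$, then $R^*/(L^*+R^*)$ has a limit $r$.
\end{itemize}
Up to an increasing affine map, the limit law is the arcsine law if $\rho=0$. If $\rho>0$ it is $\nu_{\rho,J}$, where $J$ corresponds to $(1-r,r)$ in \eqref{bij}. Conversely, the limit law determines $\rho$ and, if $\rho>0$, also $r$.
\end{theorem}

\begin{proof}
{\bf A) Reduction to equilibrium measures.} Suppose, say, that the right tail does not vanish. Apply \eqref{BW} and \eqref{Nik} on $[x_0,Y]$, where $w\ge w(Y)>0$. Since $Y$ can be taken arbitrarily large, we find, uniformly for $\deg P\le n$,
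\[
\max_{[-x_0,x_0]}|P|^2\le e^{o(n)}\int_{x_0}^\infty|P|^2w\,dx .
\]
So $\int|P|^2d\sigma$ and $\int|P|^2w\,dx$ agree up to a factor $e^{o(n)}$. By Lemma \ref{comp} and Theorem \ref{local},
\[
D(\nu_n(\sigma),\mu_n)=o(n),\qquad\text{where }\mu_t=\mu_t(w).
\]
As $D$ is affinely invariant, $\nu_n(\sigma)/n$ and $\mu_n/n$ have the same weak limits under \emph{every} affine normalization.

Domination gives $0\le V_s\le V_t$ for $s<t$. We also have $\mu_s\le\mu_t$ (compare \cite{BR}). Indeed, let $V'$ be the equilibrium potential of mass $t-s$ in the field $Q-V_s$. This field is nonnegative q.e., so $V'\ge0$. Hence $V_s+V'$ satisfies \eqref{EL} and equals $V_t$. In particular $\mu_t-\mu_s$ has total variation $t-s$, and we may let $t\to\infty$ through real values.

Given scales $c_t$ and a sequence $t_k\to\infty$, we write
\[
Q^k(x)=Q(c_{t_k}x)/t_k,\qquad V^k_\lambda(z)=V_{\lambda t_k}(c_{t_k}z)/t_k .
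\]
Both directions of the proof pass through the following property, with $l,r$ as in \eqref{level}:
\begin{equation}\label{Cond}
\left\{\begin{array}{l}
\text{for all $s>0$, $\ \limsup_k R(st_k)/c_{t_k}\le rs^\rho$,}\\
\text{and $R(st_k)/c_{t_k}\to rs^\rho$ if $\max J>0$;}\\
\text{the same holds with $L$, $l$ and the condition $\min J<0$.}
\end{array}\right.
\end{equation}

\medskip
{\bf B) Sufficiency.} Assume (i) and (ii), and put $c_t=L^*(t)+R^*(t)$. Let $\rho>0$. If $r>\kappa l$, then $R=R^*$ for large $t$, and similarly on the left. So by \eqref{bij} property \eqref{Cond} holds for every sequence $t_k\to\infty$. Now let $\rho=0$. Every sequence has a subsequence along which $[-L(t_k),R(t_k)]/c_{t_k}$ converges to an interval $J$ of length one. Since $L$ and $R$ are nondecreasing, each changes by at most $|c_{st}-c_t|=o(c_t)$ between $t$ and $st$. So \eqref{Cond} holds along this subsequence.

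From \eqref{level} and \eqref{Cond} we get the first of the following estimates. The second follows from Potter's bound $c_{st}\le C(1+s)^{\rho+1}c_t$ for large $t$ \cite[Theorem 1.5.6]{BGT}:
\begin{equation}\label{Qlow}
\liminf Q^k(x_k)\ge q(x)\ \text{ if }x_k\to x,\qquad Q^k(x)\ge c|x|^{1/(\rho+1)}-1 .
\end{equation}
Let $0<\eps<1$. The function $v\le q$ is continuous and grows logarithmically. Hence $v-\eps\le Q^k$ on $\R$ for large $k$.

We claim that also $Q^k((1-\eps)x)\le v(x)+\eps$ on $J$ for large $k$. Otherwise, along a subsequence, this fails at points $x_k\to x\in J$. These points are nonzero, and we may assume that they are positive. Then $\max J>0$ and $r>0$. With $s=q(x)+\eps/2$ we have $(1-\eps)x_k>R(st_k)/c_{t_k}$ for large $k$. By \eqref{Cond} this gives $(1-\eps)x\ge rs^\rho>0$, whereas $x\le rs^\rho$ by \eqref{level}. This proves the claim.

By \eqref{EL} and domination we conclude that, for large $k$,
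\begin{equation}\label{sandwich}
v(z)-\eps\le V_1^k(z)\le v\bigl(z/(1-\eps)\bigr)+\eps\qquad(z\in\C).
\end{equation}
So $V_1^k\to v$ locally uniformly, and the corresponding measures tend weakly to $\nu_{\rho,J}$. For $\rho>0$ this is the assertion. For $\rho=0$, centring at $(R(t)-L(t))/2$ makes the limit independent of the subsequence.

\medskip
{\bf C) A limit law controls the whole support.} From now on assume that $\mu_t/t$, normalized by some $c_t$ and $d_t$, tends to a limit law $\nu$. Let $X_t=\max\{|x|:x\in S_t\}$. Let this maximum be attained at $x$, and let $\Gamma$ be the segment from $0$ to $x$. The formula for $g_\Gamma$ shows that
\begin{equation}\label{seg}
\int\log|y-s|\,d\omega_\Gamma(y)\ge\log\tfrac14\max\{X_t,|s|,|x-s|\}\qquad(s\in\R).
\end{equation}
Hence $\int V_t\,d\omega_\Gamma\ge V_t(x)-t\log4$. By the monotonicity of $Q$, we have $V_{2t}\le Q(x)\le V_t(x)$ q.e.\ on $\Gamma$. So $\int(V_{2t}-V_t)\,d\omega_\Gamma\le t\log4$. Now $V_{2t}-V_t$ is a potential of mass $t$, and $|z-s|\le(1+|z|/X_t)\max\{X_t,|s|\}$. A second use of \eqref{seg} gives
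\begin{equation}\label{incr}
0\le V_{2t}(z)-V_t(z)\le t\log\bigl(16(1+|z|/X_t)\bigr)\qquad(z\in\C).
\end{equation}

For large $t$ there is an interval $I$ of length at most $Cc_{2t}$ which carries all but $t/4$ of the mass of $\mu_{2t}$. It carries at least $3t/4$ of the mass of $\mu_t$, and of $\mu_{2t}-\mu_t$. Apply Jensen's formula to $V_{2t}-V_t$ on a circle of radius $X_t$ about a point of $S_t\cap I$. By \eqref{incr} this gives $\frac34\log(X_t/|I|)\le\log48$. Thus $X_t\le Cc_{2t}$.

Since $\nu$ is not a point mass, there is an $\eps>0$ such that, for large $t$, two half-lines at distance $\eps c_t$ each have $\mu_t$-mass at least $2\eps t$. This shows first that $c_t\le CX_t$. Next, for $1\le\lambda\le1+\eps$, the two half-lines belonging to $\mu_{\lambda t}$ still have $\mu_t$-mass at least $\eps t$ each. By tightness $c_{\lambda t}\le Cc_t$, and by iteration $c_{2t}\le Cc_t$. Altogether there is a $t_0$ such that
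\begin{equation}\label{doubling}
c\,X_t\le c_t\le CX_t,\qquad X_t\le X_{2t}\le CX_t\qquad(t\ge t_0).
\end{equation}
The normalized measures therefore have uniformly bounded supports, and their moments converge. So we may assume that $d_t$ and $c_t$ are the mean and the standard deviation of $\mu_t/t$. Then $\nu$ has mean $0$, variance $1$ and a compact support $\Sigma$.

By \eqref{doubling} we have $c_t/X_{st}\le C(1+s^{-C})$ whenever $t,st\ge t_0$, and $V_{2t_0}(ic_t)=O(\log t)$. Summing \eqref{incr} over the masses $2^{-j}\lambda t\ge t_0$, $j\ge1$, we obtain
\begin{equation}\label{const}
\limsup_{t\to\infty}V_{\lambda t}(ic_t)/t\le C\lambda(1+|\log\lambda|)\qquad(\lambda>0).
\end{equation}

\medskip
{\bf D) Identification of the limit.} Let $t_k\to\infty$. The measures of the potentials $V^k_\lambda$ are $1$-Lipschitz in $\lambda$ in total variation. For bounded $\lambda$ their supports are uniformly bounded. The values $V_\lambda^k(i)$ increase with $\lambda$ and are bounded by \eqref{const}. By Helly's theorem we can pass to a subsequence such that, for every $\lambda>0$, these measures tend to a measure $\eta_\lambda$, and $V_\lambda^k$ tends off $\R$ to a potential $v_\lambda$ of $\eta_\lambda$.

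Both $\eta_\lambda$ and $v_\lambda$ increase with $\lambda$. Since $v_\lambda\ge0$, the measure $\eta_\lambda$ has finite energy. By \eqref{const} and Harnack's inequality, $v_\lambda\to0$ off $\R$ as $\lambda\to0$. By \eqref{doubling}, the measure $\eta_\lambda/\lambda$ is the image of $\nu$ under a map $x\mapsto\tau(\lambda)+\chi(\lambda)x$, where
\[
\chi(\lambda)=\lim_k c_{\lambda t_k}/c_{t_k}>0,\qquad\chi(1)=1 .
\]
The functions $\tau$ and $\chi$ are the mean and the standard deviation of $\eta_\lambda/\lambda$, so they are continuous. Put $\Sigma_\lambda=\supp\eta_\lambda=\tau(\lambda)+\chi(\lambda)\Sigma$.

Let $x_k\to x\ne0$ be real. On the segment from $0$ to $x_k$ we have $V_\lambda^k\le Q^k(x_k)$ q.e. We apply \eqref{BW} and pass to the limit off $\R$. An inequality between subharmonic functions which holds off $\R$ holds everywhere. Hence, for every $\lambda$,
\begin{equation}\label{A}
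v_\lambda\le\liminf Q^k(x_k)\quad\text{on the segment from $0$ to $x$.}
\end{equation}
If $x\in\Sigma_\lambda$, we can choose $x_k\to x$ with $c_{t_k}x_k\in S_{\lambda t_k}$. For these points, \eqref{EL} and the principle of descent \cite[Theorem I.6.8]{ST} give
\begin{equation}\label{B}
\limsup Q^k(x_k)\le\limsup V_\lambda^k(x_k)\le v_\lambda(x).
\end{equation}
Consequently, for all $\lambda'>0$ and $x\in\Sigma_\lambda\setminus\{0\}$,
\begin{equation}\label{AB}
v_{\lambda'}\le v_\lambda(x)\quad\text{on the segment from $0$ to $x$.}
\end{equation}

Let $\lambda'>\lambda$. Then $v_{\lambda'}\ge v_\lambda$ everywhere, with equality on $\Sigma_\lambda\setminus\{0\}$ by \eqref{AB}. Domination gives
\[
v_\lambda+(\lambda'-\lambda)g_{\Sigma_{\lambda'}}\le v_{\lambda'}\le v_\lambda+(\lambda'-\lambda)g_{\Sigma_\lambda}.
\]
Off $\R$, the function $g_{\Sigma_\lambda}(z)=g_\Sigma((z-\tau(\lambda))/\chi(\lambda))$ is continuous in $\lambda$. So the limiting family satisfies the formulas of Buyarov and Rakhmanov \cite{BR},
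\begin{equation}\label{BRf}
v_\lambda=\int_0^\lambda g_{\Sigma_s}\,ds,\qquad\eta_\lambda=\int_0^\lambda\omega_{\Sigma_s}\,ds .
\end{equation}
Let $m_1,m_2$ be the first two moments of $\omega_\Sigma$. Taking moments in \eqref{BRf} we find
\[
(\lambda\tau)'=\tau+m_1\chi,\qquad\bigl(\lambda(\tau^2+\chi^2)\bigr)'=\tau^2+2m_1\tau\chi+m_2\chi^2 .
\]
These equations reduce to
\[
\lambda\tau'=m_1\chi,\qquad\lambda\chi'=\rho\chi,\qquad\text{where }\rho=(m_2-1)/2 .
\]
Thus $\chi(\lambda)=\lambda^\rho$, and $\rho$ depends only on $\nu$. Since the compact sets $\Sigma_\lambda$ increase, $\rho\ge0$.

Suppose that $\rho=0$. Increasing translates of a compact set coincide, so all $\Sigma_\lambda$ equal one translate $J$ of $\Sigma$, and $v_\lambda=\lambda g_J$. Letting $\lambda'\to\infty$ in \eqref{AB}, we see that $g_J$ vanishes on the segment from $0$ to any nonzero point of $J$. As $g_J>0$ off $J$, the set $J$ is an interval containing $0$.

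Suppose that $\rho>0$. Then $\tau(\lambda)=\tau_0+m_1\lambda^\rho/\rho$, so $\Sigma_\lambda=\tau_0+\lambda^\rho J$ with $J=\Sigma+m_1/\rho$. These sets increase, so $sJ\subset J$ for $0<s<1$. Hence $J$ is an interval containing $0$. By \eqref{BRf} the function $v_1$ vanishes exactly at the point $\tau_0\in\Sigma_1$. If $\tau_0\ne0$, then \eqref{AB} gives $v_1(0)\le v_1(\tau_0)=0$, a contradiction. So $\tau_0=0$.

In both cases $\Sigma_\lambda=\lambda^\rho J$. Therefore $\eta_1=\nu_{\rho,J}$, and $v_\lambda\uparrow q$ as $\lambda\to\infty$.

\medskip
{\bf E) Necessity of (i) and (ii).} We verify \eqref{Cond} along the subsequence of part D). If $x>rs^\rho$, then \eqref{A} gives $\liminf Q^k(x)\ge q(x)>s$. Hence $R(st_k)<c_{t_k}x$ for large $k$. If $\max J>0$ and $0<x<rs^\rho$, then $x$ lies in some $\Sigma_\lambda$, and $v_\lambda(x)\le q(x)<s$. By \eqref{B} we get $R(st_k)\ge c_{t_k}x_k$ for large $k$, where $x_k\to x$. The left side is treated in the same way. This proves \eqref{Cond}.

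For $s=1$ it follows, with the help of \eqref{bij} if $\rho>0$, that
\[
L^*(t_k)/c_{t_k}\to l,\qquad R^*(t_k)/c_{t_k}\to r .
\]
The original sequence $t_k$ was arbitrary. The number $\rho$ depends only on $\nu$, so $c_{\lambda t}/c_t\to\lambda^\rho$ as $t\to\infty$. If $\rho=0$, then $l+r=|J|$ is the diameter of $\Sigma$. If $\rho>0$, then $J$, and with it $l$ and $r$, depend only on $\nu$. This proves (i), (ii) and the last assertion of the theorem.
\end{proof}

The threshold $\rho=2$ has a simple meaning. Let $Q(x)=x^\alpha$ on the right tail and $Q(x)=\gamma|x|^\alpha$ on the left tail, with $\gamma>0$. For $\alpha\ge\frac12$ a positive proportion of the zeros is always negative. For $\alpha<\frac12$ the left tail has no influence on the limit law as soon as $\gamma\cos\pi\alpha\ge1$.

Two special cases characterize the weights whose zeros behave like those of the Hermite and of the Chebyshev polynomials.

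\begin{corollary}\label{cor}
Let $\sigma$ have monotone tails.

{\rm(a)} The semicircle law is a limit law of $\sigma$ if and only if $Q$ is regularly varying at $+\infty$ with index $2$ and $Q(-x)/Q(x)\to1$ as $x\to\infty$.

{\rm(b)} The arcsine law is a limit law of $\sigma$ if and only if $L+R$ is slowly varying. If $w$ is even, or if the left tail vanishes, this is equivalent to the condition of Erd\H os {\rm\cite{Er}}: for every $\eps>0$ one has $w((1+\eps)x)<w(x)^2$ for all large $x$.
\end{corollary}

\begin{proof}
By Theorem \ref{class-thm}, the semicircle law occurs exactly when $L/R\to1$ and $R$ is regularly varying with index $\frac12$. This gives (a) by inversion \cite[Theorem 1.5.12]{BGT}. The first part of (b) is the case $\rho=0$.

Erd\H os' condition reads $Q((1+\eps)x)>2Q(x)$. If $R$ is slowly varying, then for large $x$ we have $R(2Q(x))\le(1+\eps)R(Q(x)/2)<(1+\eps)x$, which is this condition. Conversely, the condition applied at $x=(1+\eps)R(t)$ gives $R(2t)\le(1+\eps)^2R(t)$ for large $t$.
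\end{proof}

The proofs in \cite{De,KV,ND} derive the zero distribution from limits of the recurrence coefficients. Our last result is a converse for fixed measures with monotone tails. It is a form of Freud's conjecture for almost all degrees; for smooth fields the convergence along all degrees is due to Lubinsky, Mhaskar and Saff \cite{LMS}. The argument for the coefficients follows Simon's treatment \cite{Si} of regular measures on an interval. The result also shows that one may normalize by the extreme zeros, as Erd\H os and Freud \cite{EF} do.

\begin{theorem}
Let $\sigma$ have monotone tails and a limit law. In the notation of Theorem \ref{class-thm} put $c_n=L^*(n)+R^*(n)$. Let $[A_n,B_n]=c_nJ$ if $\rho>0$, and $[A_n,B_n]=[-L(n),R(n)]$ if $\rho=0$. Then the extreme zeros of $p_n$ are $A_n+o(c_n)$ and $B_n+o(c_n)$. Moreover, as $n\to\infty$ through a set of density one,
\[
a_n=\frac{B_n-A_n}4+o(c_n),\qquad b_n=\frac{A_n+B_n}2+o(c_n).
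\]
\end{theorem}

\begin{proof}
We use part B) of the preceding proof with integers $t_k=n$. If $\rho=0$, each limit relation below is checked on subsequences along which $[A_n,B_n]/c_n$ tends to an interval $J$.

Let $\deg P\le n$ and $\int|P|^2d\sigma=1$, so that $\int|P|^2w\,dx\le e^{o(n)}$ by part A). On the smallest interval containing $x$ and $[-x_0,x_0]$ we have $w\ge w(x)$. Hence \eqref{Nik} gives $\log|P|\le Q+o(n)$ on $\R$, and by domination
\begin{equation}\label{Pbound}
\log|P(z)|\le V_n(z)+o(n)\qquad\text{uniformly in }z\in\C .
\end{equation}
Let $\eps>0$. By \eqref{Qlow}, \eqref{sandwich} and the inequality $q>v$ off $J$, there is a $\delta>0$ such that
\[
Q(c_nx)-V_n(c_nx)\ge\delta n\log(2+|x|)
\]
for large $n$ and all real $x$ with $\dist(x,J)\ge\eps$. Note that $0\in J$, and that $c_n\to\infty$ with at most polynomial growth. By \eqref{Pbound}, the integral of $(c_n+|y|)|P(y)|^2\,d\sigma(y)$ over $\dist(y,c_nJ)\ge\eps c_n$ therefore tends to zero, uniformly in $P$.

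The extreme zeros of $p_n$ are the extreme values of $\int y|P(y)|^2d\sigma(y)$ over normalized $P$ of degree less than $n$. So they lie within $o(c_n)$ of $[A_n,B_n]$. Since $\nu_{\rho,J}$ has support $J$, the first assertion follows. In particular $a_n+|b_n|\le Cc_n$.

Put $\tilde a_n=(B_n-A_n)/4$, $\tilde b_n=(A_n+B_n)/2$ and
\[
T_j=\Bigl(\frac{a_j}{\tilde a_j}\Bigr)^2+\frac{(b_j-\tilde b_j)^2}{2\tilde a_j^2}.
\]
These numbers are bounded. The trace formula for the truncated Jacobi matrix reads
\[
\int(x-y)^2d\nu_n(x)=\sum_{j\le n}(b_j-y)^2+2\sum_{j<n}a_j^2 .
\]
Let $1<\lambda\le2$. Take $y=\tilde b_n$ and subtract the formulas for $\lfloor\lambda n\rfloor$ and for $n$. After scaling by $c_n$, the measures $(\nu_{\lfloor\lambda n\rfloor}-\nu_n)/n$ have bounded supports and tend to $\int_1^\lambda\omega_{s^\rho J}\,ds$. The variance of $\omega_J$ is $2(|J|/4)^2$. For $n<j\le\lambda n$ we have $|\tilde a_j-\tilde a_n|+|\tilde b_j-\tilde b_n|\le(C(\lambda-1)+o(1))c_n$. Hence the average of $T_j$ over $n<j\le\lambda n$ is $1+O(\lambda-1)+o(1)$. As $\lambda$ is arbitrary, $\frac1n\sum_{j\le n}T_j\to1$.

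The leading coefficient of $p_n$ is $p_0/(a_1\cdots a_n)$. Letting $z\to\infty$ in \eqref{Pbound} and \eqref{sandwich}, we get
\[
\frac1n\sum_{j\le n}\log a_j\ \ge\ \log c_n+\int_0^1\log\frac{s^\rho|J|}4\,ds-o(1)\ =\ \frac1n\sum_{j\le n}\log\tilde a_j-o(1),
\]
where the last step uses regular variation. So the nonnegative numbers $T_j-1-2\log(a_j/\tilde a_j)$ tend to zero in the Ces\`aro sense, and hence along a set of density one. Along this set $a_j/\tilde a_j\to1$ and $(b_j-\tilde b_j)/\tilde a_j\to0$.
\end{proof}

\end{document}
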